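\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pup}{p_\uparrow}
\newcommand{\pdown}{p_\downarrow}
\newcommand{\pupup}{p_{\uparrow\uparrow}}

\begin{document}

\title[Short proofs for the multilayer random walk]
{Short proofs of convergence and non-convergence \\ for the multilayer random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bianchi, Lenci and P\`ene proved an invariance principle for a random walk on infinitely many layers. For a family of examples outside its scope, they found the correct scaling and reduced the absence of a limit law to a conjecture, which they checked by computer for some values of the parameters. We give short proofs of their three main theorems and, in the process, prove the conjecture for all parameters. The main step trades a nonlinear recursion for the linear equation satisfied by the Laplace transform of a perpetuity. No numerical computation is involved.
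\end{abstract}

\maketitle

\section{Introduction}

A traveler usually has several means of transport at hand, and resorts to the faster ones less often. Bianchi, Lenci and P\`ene \cite{blp} model this by a walker in $\R^d\times\N$, whose second coordinate, the \emph{level}, fixes its speed. The walker performs straight flights of random direction and length. Between flights, the level makes one step of a random walk with downward drift. We refer to \cite{blp} for the connections with multilayer networks and run-and-tumble motion.

The results of \cite{blp} concern two regimes.
\begin{enumerate}
\item If a flight has finite variance at equilibrium, the horizontal motion satisfies an invariance principle.
\item In a family of examples with infinite variance, the displacement $M_n$ after $n$ flights has order $n^{1/\alpha}$, for some $\alpha\in(0,2)$. Moreover, $M_n/n^{1/\alpha}$ converges in law if and only if a certain log-periodic amplitude is constant.
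\end{enumerate}
It is conjectured in \cite{blp} that the amplitude is never constant. This is verified there for seventeen choices of the parameters, by estimates on matrix products and high-precision numerics.

Such amplitudes are familiar in problems with a discrete scale invariance. They occur in the tails of perpetuities in the arithmetic case, as shown by Grincevi\v{c}ius \cite{gr}; see also \cite{clnp}. Kevei \cite{ke} constructed perpetuities with essentially any prescribed amplitude, constants included, so the general theory does not decide the question. For biased walks on Galton--Watson trees with leaves, the analogous non-constancy was proved in \cite{bfgh} for large bias. Complex analysis has been used to prove non-constancy in other settings, for instance for Poincar\'e's functional equation \cite{dgv}.

Here we reprove both results, the second one with the conjecture included. We know of no earlier proofs besides those of \cite{blp}. From that paper we take the idea of studying the conditional variance of $M_n$ through its increment $Z$ over one excursion of the level. The difference lies in the treatment of $Z$. Its transform satisfies a fractional linear recursion, which \cite{blp} iterates and estimates. We write the transform as a ratio of two values of a function $u$ solving a \emph{linear} equation. This is the classical linearization of a Riccati equation, and here $u$ is the Laplace transform of a perpetuity. One explicit formula then gives the amplitude, its periodicity and its positivity. If the amplitude were constant, $u$ would extend to the upper half-plane with polynomial growth, which is incompatible with its exponential decay on the positive axis.

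The same excursions reduce the invariance principle to Donsker's theorem. This is Doeblin's regeneration method (see \cite{gw} for its functional form). It replaces the triangular-array invariance principle and the change-of-measure theorem used in \cite{blp}. No statement of \cite{blp} is assumed. Apart from textbook probability and elementary complex analysis, we only need the finiteness of the logarithmic integral of a bounded holomorphic function, recalled in Section~\ref{sec-amp}.

Section~\ref{sec-setup} contains the definitions and the statements. The diffusive regime is treated in Section~\ref{sec-clt} and the anomalous one in Section~\ref{sec-anom}, except for the non-constancy of the amplitude, which is proved in Section~\ref{sec-amp}.

\section{Setup and main results}
\label{sec-setup}

Let $L=(L_n)_{n\in\N}$ be the following Markov chain on $\N=\{0,1,\ldots\}$. From a positive state it moves up by one with probability $\pup$, moves down by one with probability $\pdown$, and otherwise stays put. From $0$ it moves to $1$ with probability $\pupup$, and otherwise stays put. We assume $\pdown>\pup>0$. Then $0$ is positive recurrent and is reached a.s.\ from every state, and $L$ has a unique stationary law $\mu=(\mu_\ell)_{\ell\in\N}$.

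Let $(\xi_n)_{n\in\N}$ be i.i.d.\ centered vectors in $\R^d$, independent of $L$, with finite, positive-definite covariance matrix $\Sigma$ and no atom at $0$. Level $\ell$ has a time scale $\sigma_\ell>0$ and a speed $U_\ell>0$, the latter nondecreasing in $\ell$. The position and the elapsed time after $n$ flights are
\begin{equation}
M_n:=\sum_{j=0}^{n-1}U_{L_j}\sigma_{L_j}\xi_j\,,\qquad
\cT(n):=\sum_{j=0}^{n-1}\sigma_{L_j}|\xi_j|\,.
\end{equation}
Both are extended to $[0,\infty)$ by linear interpolation. The horizontal position at time $t$ is $W^{(1)}_t:=M_{\cT^{-1}(t)}$. We write $\P_\nu$ and $\E_\nu$ when $L_0$ has law $\nu$. Throughout, $\nu$ is an arbitrary probability on $\N$.

\begin{theorem}[Invariance principle] \label{thm-clt}
Suppose that $\bar v:=\sum_\ell\mu_\ell U_\ell^2\sigma_\ell^2<\infty$. Then $m:=\E[|\xi_0|]\sum_\ell\mu_\ell\sigma_\ell$ is finite and, for every $T>0$, under $\P_\nu$,
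\begin{equation}
\left(\sqrt{\frac{m}{\bar v n}}\;W^{(1)}_{nt}\right)_{t\in[0,T]}
\xrightarrow[n\to\infty]{d}\ \big(B^\Sigma_t\big)_{t\in[0,T]}
\quad\text{in } C([0,T]),
\end{equation}
where $B^\Sigma$ is a Brownian motion with covariance matrix $\Sigma$.
\end{theorem}

The other two theorems concern the examples in which $d=1$, the $\xi_n$ are standard Gaussians, and
\begin{equation} \label{examples}
U_\ell=\Lambda^\ell,\qquad \sigma_\ell=1,\qquad \pup+\pdown=\pupup=1,\qquad \pdown/\pup=\Lambda^\alpha,
\end{equation}
for some $\Lambda>1$ and $\alpha\in(0,2)$.

\begin{theorem}[Scaling] \label{thm-scaling}
In the examples \eqref{examples}, let $0<b_n\to\infty$. If $b_n/n^{1/\alpha}\to\infty$, then $M_n/b_n\to0$ in $\P_\nu$-probability. If $b_n/n^{1/\alpha}\to0$, then
\begin{equation} \label{spread}
\lim_{n\to\infty}\P_\nu(|M_n/b_n|>r)=1\qquad\text{for all } r>0.
\end{equation}
\end{theorem}

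Let $0\le\tau_0<\tau_1<\cdots$ be the successive times at which $L$ is at $0$, and set
\begin{equation}
Z:=\sum_{j=\tau_0}^{\tau_1-1}\Lambda^{2L_j}.
\end{equation}
The law of $Z$ does not depend on $\nu$. The amplitude introduced in \cite{blp} is
\begin{equation} \label{def-c}
c_\theta:=\lim_{n\to\infty}
\frac{1-\E\big[e^{i\theta\Lambda^{-2n}Z}\big]}{(\theta\Lambda^{-2n})^{\alpha/2}}
\qquad(\theta>0).
\end{equation}

\begin{theorem}[Non-convergence] \label{thm-nonconv}
In the examples \eqref{examples}, for all $\Lambda>1$ and $\alpha\in(0,2)$:
\begin{enumerate}
\item the limit \eqref{def-c} exists and is not constant in $\theta>0$;
\item $M_n/n^{1/\alpha}$ does not converge in distribution under $\P_\nu$;
\item if $b_n>0$ and $M_n/b_n$ converges in distribution under $\P_\nu$, the limit is $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm-clt} is \cite[Thm.~2.1]{blp}. Theorem~\ref{thm-scaling} is \cite[Thm.~2.3]{blp}, with a limit in \eqref{spread} in place of a $\limsup$. (The condition printed there as $b_n\ll n^{\alpha}$ is $b_n\ll n^{1/\alpha}$ in the proof.) Assertion (1) of Theorem~\ref{thm-nonconv} is \cite[Conj.~5.1]{blp}. Thus (1) and (2) imply the dichotomy \cite[Thm.~2.4]{blp}, and show that its first alternative always occurs.
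\end{remark}

All the proofs rely on the excursions $(L_j,\xi_j)_{\tau_{k-1}\le j<\tau_k}$, $k\ge1$. By the strong Markov property, they are i.i.d.\ and independent of what happens before $\tau_0$. The cycle formula for the stationary law states that, for $g:\N\to[0,\infty)$,
\begin{equation} \label{cycle}
\E_\nu\Bigg[\sum_{j=\tau_0}^{\tau_1-1}g(L_j)\Bigg]=\frac1{\mu_0}\sum_{\ell}\mu_\ell\,g(\ell).
\end{equation}
In particular, $\tau_k/k\to1/\mu_0$ almost surely.

\section{Proof of Theorem \ref{thm-clt}}
\label{sec-clt}

Since $U_0^2\sum_\ell\mu_\ell\sigma_\ell^2\le\bar v$, we have $m<\infty$. Set $D_0^*:=\max_{j\le\tau_0}|M_j|$ and, for $k\ge1$,
\begin{equation}
D_k:=M_{\tau_k}-M_{\tau_{k-1}},\qquad
D_k^*:=\max_{\tau_{k-1}\le j\le\tau_k}|M_j-M_{\tau_{k-1}}|.
\end{equation}
Given $L$, the flights are independent and centered. Hence, by \eqref{cycle}, the i.i.d.\ vectors $D_k$ are centered with covariance $\bar v\Sigma/\mu_0$. Doob's inequality, applied given $L$, yields $\E_\nu[(D_1^*)^2]\le4\,\E_\nu[|D_1|^2]<\infty$. So $D_k^*/\sqrt k\to0$ a.s., by the Borel--Cantelli lemma.

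Let $N(t):=\#\{k\ge1:\cT(\tau_k)\le t\}$. By \eqref{cycle}, the i.i.d.\ durations $\cT(\tau_k)-\cT(\tau_{k-1})$ have mean $m/\mu_0$. Therefore $N(t)/t\to\mu_0/m$ a.s., which gives
\begin{equation} \label{clock}
\sup_{t\le T}\left|\frac{N(nt)}n-\frac{\mu_0t}m\right|\longrightarrow0\quad\text{a.s.}
\end{equation}
Furthermore, almost surely as $n\to\infty$,
\begin{equation} \label{error}
\sup_{t\le T}\Bigg|W^{(1)}_{nt}-\sum_{k=1}^{N(nt)}D_k\Bigg|
\le D_0^*+\max_{k\le N(nT)+1}D_k^*=o(\sqrt n).
\end{equation}

Let $F_n$ be the polygonal path with $F_n(k/n)=(D_1+\cdots+D_k)/\sqrt n$. By Donsker's theorem, $F_n$ converges in law to $\sqrt{\bar v/\mu_0}\,B^\Sigma$ for the uniform topology on compact intervals. By \eqref{error}, we may replace $W^{(1)}_{nt}/\sqrt n$ with $F_n(N(nt)/n)$. By \eqref{clock} and the tightness of $(F_n)$, we may replace the latter with $F_n(\mu_0t/m)$. Both errors vanish in probability, uniformly in $t\le T$. The limit is thus $\big(\sqrt{\bar v/\mu_0}\,B^\Sigma_{\mu_0t/m}\big)_t$, which has the law of $\sqrt{\bar v/m}\,B^\Sigma$. \qed

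\section{Proofs of Theorems \ref{thm-scaling} and \ref{thm-nonconv}}
\label{sec-anom}

\subsection{Strategy of the proofs}
From here on we work with the examples \eqref{examples} and abbreviate
\begin{equation}
p:=\pup,\qquad q:=\pdown,\qquad \lambda:=\Lambda^2,\qquad a:=\alpha/2\in(0,1).
\end{equation}
Thus $p+q=1$ and $\lambda^a=q/p$. Let $H:=\{s\in\C:\operatorname{Re}s\ge0\}$ and $f(s):=\E[e^{-sZ}]$ for $s\in H$. We need two facts about $f$.

\begin{proposition} \label{prop-psi}
There is a continuous function $\Psi:H\to\C$, holomorphic in the interior of $H$ and positive on $(0,\infty)$, such that $\Psi(\lambda s)=\lambda^a\Psi(s)$ and
\begin{equation} \label{asympt-f}
1-f(s)=(\lambda^a-1)\Psi(s)+o(|s|^a)\qquad(s\to0,\ s\in H).
\end{equation}
\end{proposition}

\begin{proposition} \label{prop-nonconst}
The function $\Psi(s)/s^a$ is not constant on $(0,\infty)$.
\end{proposition}

The first is proved in Sections~\ref{subs-perp}--\ref{subs-psi} and the second in Section~\ref{sec-amp}. In Section~\ref{subs-var} we turn \eqref{asympt-f} into an asymptotic formula for the characteristic function of $M_n/b_n$, from which both theorems are read off in Section~\ref{subs-final}.

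\subsection{A perpetuity} \label{subs-perp}
Let $(S_n)_{n\in\N}$ be the random walk on $\Z$ with $S_0=0$ and steps $+1$, $-1$ of probabilities $p$, $q$. Set
\begin{equation}
Y:=\sum_{n=0}^\infty\lambda^{S_n},\qquad u(s):=\E\big[e^{-sY}\big]\quad(s\in H).
\end{equation}
Since $S_n/n\to p-q<0$, we have $1\le Y<\infty$ a.s. So $u$ is continuous on $H$ and holomorphic inside, with $u(0)=1$ and $|u|\le1$. Conditioning on the first step gives
\begin{equation} \label{linear}
e^s\,u(s)=p\,u(\lambda s)+q\,u(s/\lambda).
\end{equation}

Now split $\lambda Y=\sum_n\lambda^{1+S_n}$ at the first time $1+S_n$ hits $0$. Until then, $1+S_n$ moves like $L$ from time $\tau_0+1$ to time $\tau_1$. So the terms before the hitting time add up to a copy of $Z-1$, and the remaining terms add up to an independent copy of $Y$. In other words,
\begin{equation} \label{ratio}
u(\lambda s)=e^s f(s)\,u(s).
\end{equation}

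\subsection{Proof of Proposition \ref{prop-psi}} \label{subs-psi}
We solve \eqref{linear} by variation of constants. Writing $\Delta\phi(s):=p\,\phi(\lambda s)+q\,\phi(s/\lambda)-\phi(s)$, the equation reads $\Delta u(s)=(e^s-1)u(s)$. The numbers $w_k:=(\lambda^{ak}-1)/(q-p)\ge0$ satisfy
\begin{equation} \label{green}
w_0=0,\qquad p\,w_1=1,\qquad p\,w_{k+1}+q\,w_{k-1}=w_k\quad(k\ge1),
\end{equation}
and $A:=\sum_{k\ge1}w_k\lambda^{-k}$ is finite because $a<1$. If $\phi$ is defined on a cone of $\C$ with vertex $0$ and is bounded on bounded sets, put
\begin{equation}
K\phi(s):=\sum_{k=1}^\infty w_k\,\big(e^{s/\lambda^k}-1\big)\,\phi(s/\lambda^k).
\end{equation}
For $|z|\le R$ we have $|e^z-1|\le e^R|z|$. Hence the series converges uniformly on bounded sets, so $K$ preserves continuity and holomorphy. The same inequality shows that, for $j\in\N$,
\begin{equation} \label{bound-K}
|\phi(s)|\le|s|^j\ \text{ for }|s|\le R
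\quad\Longrightarrow\quad
|K\phi(s)|\le Ae^R\lambda^{-j}|s|^{j+1}\ \text{ for }|s|\le R.
\end{equation}

We define
\begin{equation} \label{def-psi}
\Psi:=1-u+Ku .
\end{equation}
This function is continuous on $H$, holomorphic inside, and vanishes at $0$. For $s>0$ we have $\Psi(s)\ge1-u(s)>0$.

Shifting the summation index and using \eqref{green}, we find $\Delta Ku(s)=(e^s-1)u(s)=\Delta u(s)$. Thus $\Delta\Psi=0$. This says exactly that $p\,\Psi(\lambda s)-q\,\Psi(s)$ is unchanged when $s$ is replaced with $s/\lambda$. As this function tends to $0$ at the origin, it vanishes identically, that is, $\Psi(\lambda s)=\lambda^a\Psi(s)$. In particular, $\Psi(s)=O(|s|^a)$.

Finally, \eqref{bound-K} with $j=0$ gives $u(s)=1-\Psi(s)+O(|s|)$ as $s\to0$. By \eqref{ratio},
\begin{equation}
u(s)\big(1-f(s)\big)=u(s)-e^{-s}u(\lambda s)=(\lambda^a-1)\Psi(s)+O(|s|).
\end{equation}
Since $u(s)\to1$ and $a<1$, this proves \eqref{asympt-f}. \qed

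\subsection{The characteristic function of \texorpdfstring{$M_n$}{Mn}} \label{subs-var}
For $t>0$, set
\begin{equation}
G(t):=\mu_0(\lambda^a-1)\,t^{-\alpha}\,\Psi(t^2/2).
\end{equation}
By Proposition~\ref{prop-psi}, $G$ is continuous and positive, and $G(\Lambda t)=G(t)$. It is therefore bounded away from $0$ and $\infty$.

\begin{lemma} \label{lem-cf}
If $0<b_n\to\infty$ and $\theta\ne0$, then
\begin{equation} \label{cf}
\E_\nu\big[e^{i\theta M_n/b_n}\big]
=\exp\!\left(-\frac n{b_n^\alpha}\,|\theta|^\alpha\,G\!\left(\frac{|\theta|}{b_n}\right)\right)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Given $L$, the variable $M_n$ is a centered Gaussian of variance $V_n:=\sum_{j<n}\lambda^{L_j}$. Put $s_n:=\theta^2/(2b_n^2)$ and $x_n:=\mu_0(\lambda^a-1)\,n\,\Psi(s_n)$. Then \eqref{cf} reads $\E_\nu[e^{-s_nV_n}]=e^{-x_n}+o(1)$.

By the independence of the excursions, $\E_\nu[e^{-s_nV_{\tau_k}}]=\E_\nu[e^{-s_nV_{\tau_0}}]\,f(s_n)^k$, and the first factor tends to $1$. Fix $\varepsilon\in(0,1)$ and let $k_n^\pm:=\lfloor(1\pm\varepsilon)\mu_0n\rfloor$. With probability tending to $1$, we have $\tau_{k_n^-}\le n\le\tau_{k_n^+}$. Since $V$ is increasing,
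\begin{equation}
f(s_n)^{k_n^+}-o(1)\le\E_\nu\big[e^{-s_nV_n}\big]\le f(s_n)^{k_n^-}+o(1).
\end{equation}
As $\Psi(s)/s^a$ is bounded away from $0$ on $(0,\infty)$, \eqref{asympt-f} gives $-\log f(s_n)\sim(\lambda^a-1)\Psi(s_n)$. Hence $f(s_n)^{k_n^\pm}=e^{-(1\pm\varepsilon+o(1))x_n}$. We conclude by letting $\varepsilon\to0$, because $\sup_{x\ge0}|e^{-tx}-e^{-x}|\to0$ as $t\to1$.
\end{proof}

\subsection{Final arguments} \label{subs-final}

\begin{proof}[Proof of Theorem \ref{thm-scaling}]
Denote by $\varphi_n(\theta)$ the left-hand side of \eqref{cf}. If $n/b_n^\alpha\to0$, then $\varphi_n\to1$ pointwise, which is the first claim. If $n/b_n^\alpha\to\infty$, then $\varphi_n(\theta)\to0$ for $\theta\ne0$. By dominated convergence,
\[
e^{-r^2/2}\,\P_\nu(|M_n/b_n|\le r)\le\E_\nu\big[e^{-M_n^2/(2b_n^2)}\big]
=\int_\R\varphi_n(\theta)\,\frac{e^{-\theta^2/2}}{\sqrt{2\pi}}\,d\theta\longrightarrow0. \qedhere
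\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonconv}]
(1) By Proposition~\ref{prop-psi}, the limit \eqref{def-c} exists and equals $(\lambda^a-1)\Psi(-i\theta)/\theta^a$. Suppose it is constant. Then, for some $c\in\C$, the function $\Psi(s)-cs^a$ vanishes on the negative imaginary half-axis. By Schwarz reflection and the identity theorem it vanishes on $H$, contradicting Proposition~\ref{prop-nonconst}.

(2) By \eqref{cf}, $\E_\nu[e^{iM_n/n^{1/\alpha}}]=\exp(-G(n^{-1/\alpha}))+o(1)$. Given $t>0$, take $n_j:=\lfloor(\Lambda^j/t)^\alpha\rfloor$. Then $G(n_j^{-1/\alpha})=G(\Lambda^jn_j^{-1/\alpha})\to G(t)$. By Proposition~\ref{prop-nonconst}, $G$ is not constant, so the characteristic functions do not converge at $\theta=1$.

(3) Let $\varphi$ be the characteristic function of the limit. By \eqref{spread}, $|M_n|\to\infty$ in probability, so $b_n\to\infty$. Let $\kappa\in[0,\infty]$ be a limit point of $n/b_n^\alpha$. Along a further subsequence, $b_n$ converges modulo integer powers of $\Lambda$ to some $\beta\in[1,\Lambda]$, and \eqref{cf} gives
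\[
\varphi(\theta)=\exp\big(-\kappa\,\theta^\alpha G(\theta/\beta)\big)\qquad(\theta>0).
\]
The continuity of $\varphi$ at $0$ forces $\kappa<\infty$. Moreover, $\kappa\max G=\sup_{\theta>0}\theta^{-\alpha}|\log\varphi(\theta)|$, so $\kappa$ does not depend on the subsequence and $n/b_n^\alpha\to\kappa$. If $\kappa$ were positive, $M_n/n^{1/\alpha}$ would converge, against (2). Hence $\kappa=0$ and $\varphi\equiv1$.
\end{proof}

\section{The amplitude is not constant}
\label{sec-amp}

We use the following classical consequence of Jensen's formula \cite[Ch.~II, \S4]{ga}. \emph{If $h\not\equiv0$ is bounded and holomorphic in the upper half-plane, then its boundary values satisfy}
\begin{equation} \label{logint}
\int_\R\frac{\log|h(x)|}{1+x^2}\,dx>-\infty.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-nonconst}]
Suppose that $\Psi(s)=cs^a$ for all $s>0$. We first continue $u$ analytically to the slit plane
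\[
\Omega:=\{s\ne0:-\pi/2<\arg s<3\pi/2\}.
\]
The function $\psi(s):=1-cs^a$ is holomorphic on $\Omega$ and bounded on bounded sets. Iterating \eqref{bound-K} gives, for any $\phi$ in the domain of $K$,
\begin{equation} \label{iterate}
\sup_{|s|\le R}|K^j\phi(s)|\le(ARe^R)^j\,\lambda^{-j(j-1)/2}\sup_{|s|\le R}|\phi(s)|.
\end{equation}
So $\tilde u:=\sum_{j\ge0}K^j\psi$ is also holomorphic on $\Omega$ and bounded on bounded sets. On $(0,\infty)$, definition \eqref{def-psi} reads $u=\psi+Ku$, and $K^ju\to0$ by \eqref{iterate}. Hence $\tilde u=u$ there. By the identity theorem, $\tilde u=u$ for $\operatorname{Re}s>0$, and $\tilde u$ satisfies \eqref{linear} throughout $\Omega$.

Next we bound the growth of $\tilde u$. For $\operatorname{Re}s>0$ we have $|\tilde u(s)|\le1$. For $s\in\Omega$ with $\operatorname{Re}s\le0$ we have $|e^s|\le1$, so \eqref{linear} yields
\begin{equation}
p\,|\tilde u(\lambda s)|\le|\tilde u(s)|+|\tilde u(s/\lambda)|.
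\end{equation}
Thus the supremum $\rho(R)$ of $|\tilde u|$ over $\{s\in\Omega:\operatorname{Re}s\le0,\ |s|\le R\}$ satisfies $\rho(\lambda R)\le(2/p)\,\rho(R)$. If $k$ is an integer with $\lambda^k\ge2/p$, it follows that $\rho(R)=O(R^k)$ as $R\to\infty$.

Consequently, $h(s):=\tilde u(s)/(s+i)^k$ is bounded and holomorphic in the upper half-plane, and continuous up to $\R\setminus\{0\}$. But $1\le Y<\infty$, so
\[
0<|h(x)|\le u(x)\le e^{-x}\qquad(x>0).
\]
Therefore $h\not\equiv0$, while the integral in \eqref{logint} equals $-\infty$. This is a contradiction.
\end{proof}

\begin{thebibliography}{CLNP}

\bibitem[BFGH]{bfgh}
\textsc{G.~Ben Arous, A.~Fribergh, N.~Gantert and A.~Hammond},
\emph{Biased random walks on Galton--Watson trees with leaves},
Ann. Probab. \textbf{40} (2012), 280--338.

\bibitem[BLP]{blp}
\textsc{A.~Bianchi, M.~Lenci and F.~P\`ene},
\emph{Limit theorems and lack thereof for a multilayer random walk mimicking human mobility},
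arXiv:2503.01503 (2025).

\bibitem[CLNP]{clnp}
\textsc{C.~de Calan, J.-M.~Luck, Th.~M.~Nieuwenhuizen and D.~Petritis},
\emph{On the distribution of a random variable occurring in 1D disordered systems},
J. Phys. A \textbf{18} (1985), 501--523.

\bibitem[DGV]{dgv}
\textsc{G.~Derfel, P.~J.~Grabner and F.~Vogl},
\emph{The zeta function of the Laplacian on certain fractals},
Trans. Amer. Math. Soc. \textbf{360} (2008), 881--897.

\bibitem[Ga]{ga}
\textsc{J.~B.~Garnett},
\emph{Bounded analytic functions},
revised first edition, Graduate Texts in Mathematics 236, Springer, New York, 2007.

\bibitem[GW]{gw}
\textsc{P.~W.~Glynn and W.~Whitt},
\emph{Limit theorems for cumulative processes},
Stochastic Process. Appl. \textbf{47} (1993), 299--314.

\bibitem[Gr]{gr}
\textsc{A.~K.~Grincevi\v{c}ius},
\emph{One limit distribution for a random walk on the line},
Lithuanian Math. J. \textbf{15} (1975), 580--589.

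\bibitem[K]{ke}
\textsc{P.~Kevei},
\emph{Implicit renewal theory in the arithmetic case},
J. Appl. Probab. \textbf{54} (2017), 732--749.

\end{thebibliography}

\end{document}
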